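# Truthful Self-Assessment Requires Bucket Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

Authors often know more about the relative quality of their submissions than noisy reviews reveal. Su's owner-assisted mechanism asks an author which set in a fixed *knowledge partition* contains her vector of true qualities, and then projects the review scores onto that set. A truthful partition is known to be built from pairwise comparisons. However, some comparison-based partitions are truthful and others are not, and telling them apart has been an open problem. We give the complete classification. A knowledge partition is truthful if and only if it splits the items into fixed groups and asks for a bucket order of fixed shape within each group. The sets in the partition need not be convex, connected, regular, or finite in number. The proof reverses a swap argument from ordinal peer prediction: indifference between neighboring reports forces them to differ by a transposition of two items. We also show that congruence of the reports is necessary but not sufficient, and that Gaussian noise alone admits a further truthful question.

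## 1 Introduction

Many evaluations are made by people who know less than the owner of the items being evaluated. A conference scores each paper from a few hurried reviews, while an author with several submissions has compared them for months. A marketplace grades goods that the seller knows better. The evaluator would like to use the owner's knowledge, but the owner wants high scores and will answer accordingly.

The Isotonic Mechanism of Su [11, 12] asks the owner only for a ranking, and replaces the raw scores by the nearest vector consistent with it. When utility is convex in the scores, the true ranking is her best report. Rankings of this kind were collected at ICML in 2023, 2024, and 2025 [12].

A ranking is only one possible question. The designer might ask for the best item, the median item, or a sequence of comparisons in which each depends on the previous answers. Su [12] models an arbitrary question as a partition of the space of quality vectors. He proves that a truthful partition must be cut by the hyperplanes $x_i=x_j$. He also shows that several such partitions are truthful and that the converse fails in general. This leaves open which questions can be asked truthfully.

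This paper settles that problem. Our starting point is the swap argument that Chen, Feng, Schoenebeck, and Yu [4] use for peer prediction with bucket orders. They correct a misreport one transposition at a time, and pair each random outcome with its image under that transposition. Our main observation is that, in owner-assisted scoring, this pairing is forced. An owner with two equally good items must be indifferent between the reports on the two sides of the tie. Indifference under every noise distribution yields an identity between an outcome and its swap. That identity can hold only if the two reports are swaps of each other.

**Contributions.** We prove that the truthful knowledge partitions are exactly the *grouped bucket partitions* (Theorem 3.1). The groups and the bucket sizes must be fixed before the owner answers. The theorem covers arbitrary families of sets, and any measurable rule for breaking ties in the projection.

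It follows that a truthful question that treats all items alike must ask for tiers of prescribed sizes. Every truthful partition is also truthful in the sense of stochastic dominance. We count the truthful partitions for every number of items.

We also examine which noise distributions drive the result. For comparison-based cells with connected interiors, Gaussian noise already forces the classification. Without connectedness it does not: reporting the *parity* of one's ranking is truthful under all Gaussian noise.

### 1.1 Relation to Prior Work

The closest work is Su [12]. The sufficiency half of our theorem is essentially his, since he treats full, coarse, and local rankings. Our Lemma 3.3 is his necessary condition, proved here with no assumption on the boundaries of the sets. The new part is the passage from that condition to an exact classification. A natural candidate answer, which we recall as a conjecture in the 2022 version of [12], is that a comparison-based partition is truthful exactly when its cells are permutations of one another. Section 4.1 proves one direction and refutes the other.

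Yan, Su, and Fan [15] extend the mechanism to exponential families, with a necessary condition for partitions cut by hyperplanes. Wu, Xu, Guo, and Su [14] study several owners, and Wen et al. [13] study the selection of award papers. We know of no classification of the truthful partitions in this line of work. Rankings also support honest communication in comparative cheap talk [3] and aligned delegation [6].

From Chen et al. [4] we take the correction path and the pairing of an outcome with its swap. They use these to prove stochastically dominant truthfulness [16] of a Kendall tau payment, and do not consider score calibration. We also use classical facts about isotonic regression [1], majorization [10], and reflection groups [7]. Step 2 of Appendix A adapts the standard argument for flow-invariant sets [2], and Section 4.2 uses the determinant of Karlin and McGregor [9].

**Paper organization.** Section 2 defines the mechanism. Section 3 proves the classification from four lemmas, and Section 4 gives consequences. The lemmas are proved in the appendices.

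## 2 Problem Formulation

An owner has $n\ge2$ items with qualities $R\in\mathbb R^n$, which she knows. The evaluator observes $y=R+z$, where $z_1,\dots,z_n$ are i.i.d. As in [12], the noise distribution is arbitrary and need not have mean zero.

We write $\mathbf 1_A$ for the indicator vector of $A\subseteq[n]$, with $\mathbf 1=\mathbf 1_{[n]}$ and $e_j=\mathbf 1_{\{j\}}$. Permutations act on vectors by permuting coordinates. The transposition $\sigma_{ij}$ is the reflection in $H_{ij}=\{x:x_i=x_j\}$. The Euclidean distance from $y$ to a set $C$ is $d_C(y)$.

### 2.1 Owner-Assisted Scoring

**Definition 2.1** (Su [12]). A ***knowledge partition*** is a family $\mathcal S$ of nonempty sets covering $\mathbb R^n$. Their closures are its ***cells***. Before seeing $y$, the owner reports some $S\in\mathcal S$. She receives the adjusted scores $\Pi_Cy$, a point of $C=\overline S$ nearest to $y$.

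We do not require disjointness, so boundary points may be assigned to one set or to several. For each cell, $\Pi_C$ is an arbitrary Borel choice of nearest point.

For $U:\mathbb R\to\mathbb R$, let $\Phi_U(x)=\sum_kU(x_k)$. For the *hinge* $U(u)=(u-c)_+$, we write $\Phi_c$. The values $\Phi_c(x)$, $c\in\mathbb R$, determine the multiset of coordinates of $x$.

**Definition 2.2.** $\mathcal S$ is ***truthful*** if, for all $S,S'\in\mathcal S$ and $R\in S$,
$$\mathbb E\,\Phi_U\big(\Pi_{\overline S}(R+z)\big)\ \ge\ \mathbb E\,\Phi_U\big(\Pi_{\overline{S'}}(R+z)\big)$$
for every i.i.d. noise and every nondecreasing convex $U$ for which the expectations are finite.

**Definition 2.3** (after [16]). $\mathcal S$ is ***stochastically dominant truthful*** (SDT) if the first of these two random utilities weakly first-order stochastically dominates the second, for every exchangeable noise vector and every convex $U$.

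### 2.2 Ordinal Knowledge Partitions

A *bucket order* of shape $(K_1,\dots,K_L)$ on a set is an ordered partition of it into buckets of these positive sizes [5].

**Definition 2.4.** Split $[n]$ into groups and fix a shape for each group. A choice of one bucket order of the prescribed shape for each group defines the cone
$$\{x:\ x_k\ge x_l\text{ whenever $k,l$ are in the same group and $k$ is in an earlier bucket than $l$}\}.$$
A knowledge partition is a ***grouped bucket partition*** if its cells are exactly these cones, for some groups and shapes.

With one group, the shape $(1,\dots,1)$ gives the Isotonic Mechanism, $(K,n-K)$ asks for the top $K$ items, and $(n)$ asks nothing.

A *chamber* is a cone $\{x:x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\}$. Two chambers are *neighbors across $H_{ij}$* if they share a facet in $H_{ij}$. We will often use two facts about a union of chambers $C$.

- **(F1)** If $x\in C$, and $x_k\ge x_l$ implies $x'_k\ge x'_l$ for all $k,l$, then $x'\in C$.
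- **(F2)** A point $p\in C$ nearest to $y$ is obtained by averaging $y$ over the level sets of $p$. In particular, $\|p\|^2=\|y\|^2-d_C(y)^2$.

The first is immediate. It implies that $C$ contains all vectors near $p$ that are constant on the level sets of $p$. Hence $y-p$ is orthogonal to those vectors, which gives the second.

An *order cone* is a set $B$ defined by inequalities of the form $x_k\ge x_l$. We call $A$ an *upper set* of $B$ if $\mathbf 1_A\in B$. A vector $x$ lies in $B$ exactly when every set $\{k:x_k>c\}$ is an upper set. The following formula is standard [1].

**Lemma 2.5.** *For an order cone $B$,*
$$\Phi_c(\Pi_By)=\max_{A:\ \mathbf 1_A\in B}\ \sum_{k\in A}(y_k-c).$$

*Proof.* Let $p=\Pi_By$. For an upper set $A$, we have $p+t\mathbf 1_A\in B$ for $t\ge0$, so $\langle y-p,\mathbf 1_A\rangle\le0$. Therefore
$$\sum_{k\in A}(y_k-c)\le\sum_{k\in A}(p_k-c)\le\Phi_c(p).$$
For $A=\{k:p_k>c\}$, small negative $t$ are also allowed, and both inequalities are equalities. ∎

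## 3 Classification of Truthful Knowledge Partitions

**Theorem 3.1.** *For any knowledge partition $\mathcal S$, the following are equivalent:*

1. *$\mathcal S$ is truthful.*
2. *$\mathcal S$ is stochastically dominant truthful.*
3. *$\mathcal S$ is a grouped bucket partition.*

Clearly (2) implies (1). Section 3.1 proves that (3) implies (2), which shows the swap argument in its usual direction. Section 3.2 proves the main implication, from (1) to (3).

### 3.1 Stochastically Dominant Truthfulness

**Proposition 3.2.** *Every grouped bucket partition is SDT.*

*Proof.* Suppose $R$ is not in the reported cell $C$. Then some group contains items $i,j$ with $R_i>R_j$ and $j$ in an earlier bucket than $i$. Let $\sigma=\sigma_{ij}$ and correct the report to $C'=\sigma C$.

Every upper set of $C'$ that contains $j$ also contains $i$. Moreover,
$$R+z=(\sigma R+z)+(R_i-R_j)(e_i-e_j).$$
By Lemma 2.5, for every $c$ and $z$,
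$$\Phi_c\big(\Pi_{C'}(R+z)\big)\ \ge\ \Phi_c\big(\Pi_{C'}(\sigma R+z)\big)=\Phi_c\big(\Pi_C(R+\sigma z)\big).$$
The projected vectors have the same sum, so the first majorizes the last. The inequality therefore holds with any convex $U$ in place of the hinge [10]. Since $\sigma z$ has the same law as $z$, the correction weakly improves the utility distribution.

Each correction strictly decreases $\sum_kR_k\beta(k)$, where $\beta(k)$ is the index of the bucket of $k$. The corrections therefore end at a cell containing $R$. Any two cells containing $R$ differ by a permutation that fixes $R$, so they give the same utility distribution. ∎

### 3.2 Necessity of Bucket Orders

**Proof overview.** We first reduce to cells that are unions of chambers. Indifference on a common boundary then gives an identity between each outcome and its swap. This identity splits each cell into convex pieces, and a separate argument shows that there is only one piece. The identity then makes adjacent cells mirror images, and the group generated by these reflections produces the groups and buckets.

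Throughout this subsection, $\mathcal S$ is truthful.

**Lemma 3.3.** *Every cell is a union of chambers.*

Distinct cells are *adjacent across $H_{ij}$* if they contain chambers that are neighbors across $H_{ij}$. A *component* of a cell is the union of a maximal set of its chambers that is connected under the neighbor relation.

**Lemma 3.4** (Swap identity). *Distinct cells share no chamber. If $C,C'$ are adjacent across $H=H_{ij}$ and $\sigma=\sigma_{ij}$, then for almost every $y$ and all $c$,*
$$\Phi_c(\Pi_Cy)+\Phi_c(\Pi_C\sigma y)=\Phi_c(\Pi_{C'}y)+\Phi_c(\Pi_{C'}\sigma y),\tag{1}$$
*and $C\cap H=C'\cap H$. Every component of a cell is an order cone.*

**Lemma 3.5.** *Every cell has exactly one component.*

**Lemma 3.6.** *If $C,C'$ are adjacent across $H_{ij}$, then $C'=\sigma_{ij}C$.*

Lemma 3.3 is proved in Appendix A, Lemmas 3.4 and 3.6 in Appendix B, and Lemma 3.5 in Appendix C.

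*Proof of Theorem 3.1.* By the lemmas, the cells are finitely many order cones with disjoint nonempty interiors, and the reflection of a cell in any of its facets is a cell. The adjacency graph of the cells is connected, because the neighbor graph of the chambers is connected. Let $W$ be the group generated by the reflections in all facets of all cells.

We first show that $W$ permutes the cells. Let $\sigma$ be one of the generators, so that $\sigma C$ is a cell for at least one cell $C$. A cell adjacent to such a $C$ has the form $\tau C$, where $\tau$ is the reflection in a facet of $C$. Then
$$\sigma(\tau C)=(\sigma\tau\sigma)(\sigma C)$$
is the reflection of the cell $\sigma C$ in one of its own facets, so it is a cell. By connectivity, $\sigma$ maps every cell to a cell. Connectivity also shows that $W$ is transitive on the cells.

Since $W$ is generated by transpositions, it is the product of the symmetric groups on its orbits in $[n]$. These orbits will be the groups. List each group in a fixed order, and let $K$ be the cone of vectors that are nonincreasing along every list. Each facet of a cell compares two items in the same group, so some cell $C$ contains $K$.

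Let $k$ immediately precede $l$ in a list, and cut the list between them if $\sigma_{kl}C\ne C$. The resulting segments will be the buckets. Let $B$ be the cone of this bucket order.

At a cut, the distinct convex cells $C$ and $\sigma_{kl}C$ contain $K$ and $\sigma_{kl}K$, which share a facet in $H_{kl}$. Thus $C\subseteq\{x_k\ge x_l\}$. The remaining consecutive transpositions preserve $C$, and they generate all permutations within buckets. Applying these permutations to the inequalities at the cuts gives $C\subseteq B$. Applying them to $K$ gives $B\subseteq C$.

Hence $C=B$, and its $W$-orbit consists of the cones in Definition 2.4. ∎

## 4 Extensions

### 4.1 Symmetric and Congruent Partitions

**Corollary 4.1.** *The cells of a truthful partition are permutations of one another. If the family of cells is invariant under all permutations, it consists of the bucket orders of one fixed shape on $[n]$. The number $a_n$ of truthful partitions, counted by their families of cells, satisfies*
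$$\sum_{n\ge0}a_n\frac{t^n}{n!}=\exp\Big(t+\tfrac12(e^t-1)^2\Big),$$
*with $a_0=a_1=1$. Thus $a_2,\dots,a_5$ are $2,7,29,136$.*

*Proof.* The first claim is immediate from Theorem 3.1. Replace each group that has only one bucket by singleton groups. The groups are then the connected components of the comparability graph of any cell, so the cells determine the groups and shapes. A fully invariant family therefore has one group or only singleton groups, and the latter case is the shape $(n)$.

A singleton group has one shape. A group of size $m\ge2$ has $2^{m-1}-1$ shapes with at least two buckets. The exponential formula gives the count. ∎

Congruence does not imply truthfulness, even when the cells are convex.

**Example 4.2.** Let $n=4$. Ask the owner to name her best item, and then to compare the two lowest-numbered remaining items. The eight cells are order cones and are permutations of one another.

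Take $R=(\varepsilon,0,-2,2\varepsilon)$ with $\varepsilon>0$, noise uniform on $\{0,1\}$, and $U(u)=(u-\frac12)_+$. The true report imposes $x_4\ge x_1\ge x_2$ and $x_4\ge x_3$. The owner can instead impose $x_1\ge x_2\ge x_3$ and $x_1\ge x_4$.

By Lemma 2.5, item 3 contributes nothing under either report. As $\varepsilon\to0$, the eight outcomes of the other three noise terms give expected utilities
$$\frac{3+2+1+1+1}{16}=\frac12\ \text{ for the truth},\qquad\frac{3+2+2+1+1}{16}=\frac9{16}\ \text{ for the misreport}.$$

### 4.2 Gaussian Noise

Call a partition *Gaussian truthful* if Definition 2.2 holds for centered Gaussian noise of every variance.

**Theorem 4.3.** *Suppose every cell is a union of chambers and has connected interior. Then the partition is Gaussian truthful if and only if it is a grouped bucket partition.*

*Proof.* The hypotheses replace Lemmas 3.3 and 3.5. Given these two lemmas, the rest of the necessity proof uses truthfulness only for centered Gaussian noise. Sufficiency is Proposition 3.2. ∎

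Connectedness cannot be dropped. Let $C_+$ and $C_-$ be the unions of the chambers of even and of odd permutations.

**Proposition 4.4.** *For $n\ge3$, the partition $\{C_+,C_-\}$ is Gaussian truthful but not truthful.*

*Proof.* Its cells are not convex, so it is not truthful by Theorem 3.1.

Let $D(y)=\Phi_U(\Pi_{C_+}y)-\Phi_U(\Pi_{C_-}y)$. Nearest points in a closed set are unique almost everywhere, so $D(\pi y)=\operatorname{sgn}(\pi)D(y)$ almost everywhere. By (F2) and Jensen's inequality, $D\ge0$ on $K=\{y_1\ge\dots\ge y_n\}$. Writing $f$ for the noise density and summing over chambers,
$$\mathbb E\,D(R+z)=\int_KD(y)\,\det\big[f(y_k-R_l)\big]_{k,l}\,dy.$$
The Gaussian kernel is totally positive [8], which means that this determinant is nonnegative when $y,R\in K$. It is therefore nonnegative for $R\in C_+$ and nonpositive for $R\in C_-$. ∎

## 5 Discussion and Future Work

A designer who calibrates scores by projection has two choices: which items to compare with each other, and how large to make the tiers. Any other question can be manipulated for some qualities, some i.i.d. noise, and some convex utility.

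The result has limits. It concerns exact truthfulness and does not bound the gain from manipulating other questions. It also asks for truthfulness under all noise distributions and all nondecreasing convex utilities. A designer who knows more can have more options, as Proposition 4.4 shows.

We have not classified the Gaussian truthful partitions with disconnected cells. The corresponding problem for a fixed exponential family [15] is another natural next step.

# Appendix

## A Reduction to Unions of Chambers

*Proof of Lemma 3.3.* With zero noise and $R=y$, truthfulness gives
$$\Phi_c(\Pi_Cy)\le\Phi_c(y)\qquad\text{for all $y$, all $c$, and all cells $C$}.\tag{2}$$

**Step 1: Translations.** Let $R\in S$ and $C=\overline S$. Let every noise term equal the constant $a$, so that $y=R+a\mathbf 1$. Some cell contains $y$, so truthfulness gives the reverse of (2). Hence $\Pi_Cy$ is a permutation of $y$.

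The continuous function $a\mapsto d_C(R+a\mathbf 1)$ thus takes values in the finite set of distances $\|R-\pi R\|$. It vanishes at $0$, so it vanishes everywhere. Taking closures, every cell is invariant under translation along $\mathbf 1$.

Consequently, every nearest point to $y$ has the same coordinate sum as $y$, and adding a linear function to $U$ changes no comparison between reports. For bounded noise, truthfulness therefore applies to every $U$ that is convex and Lipschitz on an interval containing the scores involved. In particular, it applies to $U(u)=u^2$.

**Step 2: Closing gaps.** For a nonempty proper subset $A$ of $[n]$, put
$$\operatorname{gap}_A(x)=\min_{k\in A}x_k-\max_{k\notin A}x_k.$$
If $p\in C$ is nearest to $y$, then
$$\operatorname{gap}_A(p)>0\quad\Longrightarrow\quad\langle y-p,\mathbf 1_A\rangle\ge0.\tag{3}$$
Indeed, $p$ is the unique nearest point to $p+s(y-p)$ for $0<s<1$. Apply (2) at that point, with $s$ small and $c$ inside the gap.

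Now let $x\in C$ and $0<t<\operatorname{gap}_A(x)$. Put $y_m=x-(mt/N)\mathbf 1_A$ for $0\le m\le N$. For large $N$, we claim that $d_C(y_m)^2\le mnt^2/N^2$. This holds for $m=0$. If it holds for some $m<N$, then $p=\Pi_Cy_m$ is within $t\sqrt{n/N}$ of $y_m$, so $\operatorname{gap}_A(p)>0$. By (3),
$$d_C(y_{m+1})^2\le\|y_m-p-(t/N)\mathbf 1_A\|^2\le d_C(y_m)^2+nt^2/N^2.$$
This proves the claim, and letting $N\to\infty$ gives $x-t\mathbf 1_A\in C$.

Start from a point of a chamber $K$ whose consecutive gaps are all very large. Shrinking these gaps and translating, we obtain
$$\text{every bounded subset of $K$ is contained in some cell.}\tag{4}$$

**Step 3: Stray points.** Call $x\in C$ *stray* if it lies in no chamber contained in $C$. We must show that no cell has a stray point.

For $p=\Pi_Cy$, define
$$\ell_C(y)=\|y\|^2-\|p\|^2=d_C(y)^2+2\langle y-p,p\rangle.$$
The vector $p$ is a multiple of $\mathbf 1$ plus a nonnegative combination of vectors $\mathbf 1_A$ with $\operatorname{gap}_A(p)>0$. Step 1 and (3) therefore give $\ell_C(y)\ge d_C(y)^2$. Equality holds if $p$ is not stray, since $C$ then contains the ray through $p$.

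Take noise uniform on $[-\varepsilon,\varepsilon]$. Expected utilities are then continuous in $R$, so truthfulness extends from each set to its closure:
$$\mathbb E\,\ell_C(x+z)\le\mathbb E\,\ell_{C'}(x+z)\qquad\text{for all $x\in C$ and all cells $C'$}.\tag{5}$$

Suppose first that $x\in C$ is in the interior of a chamber $K$. By (4), some $C'$ contains a neighborhood of $x$. For small $\varepsilon$, the right side of (5) is zero, so $C$ also contains a neighborhood of $x$. Thus $C\cap\operatorname{int}K$ is open and closed in $\operatorname{int}K$, and $K\subseteq C$. It follows that every chamber lies in some cell, and that every stray point has two equal coordinates.

If stray points exist, choose one, $x\in C$, with the largest number of distinct coordinates over all cells. Choose a chamber $K\ni x$ and a cell $C'\supseteq K$. A point near $x$ either has the same ties as $x$ and lies in $\partial K$, or has more distinct coordinates and is stray for no cell. All points of $C$ near $x$ are stray, so they lie in $\partial K$. No point of $C'$ near $x$ is stray.

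Hence, for $y$ near $x$,
$$\ell_{C'}(y)=d_{C'}(y)^2\le d_K(y)^2\le d_C(y)^2\le\ell_C(y),$$
and $d_K(y)<d_C(y)$ when $y\in\operatorname{int}K$. For small $\varepsilon$, this contradicts (5). ∎

## B Swap-Identity Proofs

*Proof of Lemma 3.4.* Fix two cells $C,C'$ and a real $c$. With $Z$ a standard Gaussian vector and $t>0$, put
$$D(y)=\Phi_c(\Pi_Cy)-\Phi_c(\Pi_{C'}y),\qquad u(R,t)=\mathbb E\,D(R+\sqrt t\,Z).$$
Since $D$ has at most linear growth, $u$ is smooth, is real analytic in $R$, and satisfies $2\partial_tu=\Delta u$. Also $u(\cdot,t)\to D$ almost everywhere as $t\to0$. By truthfulness and continuity, $u\ge0$ on $C$ and $u\le0$ on $C'$.

If the cells share a chamber, then $u$ vanishes on an open set of $R$ for each $t$, and so everywhere. Thus $D=0$ almost everywhere. Applying this to all rational $c$ shows that $\Pi_Cy$ and $\Pi_{C'}y$ have the same multiset of coordinates for almost every $y$. By (F2) and continuity, $d_C=d_{C'}$, so $C=C'$.

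Now suppose the cells are adjacent across $H$. Then $u$ vanishes on a relatively open subset of $H$, and so on all of $H$. Pair each point with its swap:
$$w(R,t)=u(R,t)+u(\sigma R,t).$$
Let $\partial_\nu$ be the derivative normal to $H$, and $\Delta_H$ the Laplacian along $H$. The odd normal derivatives of $w$ vanish on $H$ by symmetry. The even ones vanish because $w=0$ on $H\times(0,\infty)$ and
$$\partial_\nu^{2m}w=(2\partial_t-\Delta_H)^mw.$$
By analyticity, $w\equiv0$. Letting $t\to0$ gives (1) almost everywhere for all rational $c$, and then for all $c$ by continuity.

By (1), the $2n$ coordinates on its two sides form the same multiset. Summing their squares and using (F2) gives
$$d_C(y)^2+d_C(\sigma y)^2=d_{C'}(y)^2+d_{C'}(\sigma y)^2.$$
By continuity this holds for every $y$. Taking $y\in H$ gives $C\cap H=C'\cap H$.

Finally, let $B$ be a component of $C$. Call $H$ a *wall* of $B$ if some chamber of $B$ has a neighbor across $H$ that is not in $B$. That neighbor lies in another cell $C'$, so $C\cap H=C'\cap H$.

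No two chambers of $C$ are neighbors across this $H$. Otherwise their common facet would lie in $C'$, and $C'$ would contain one of the two chambers. Therefore $B$ lies on one side of each of its walls.

Let $B^*$ be the intersection of the corresponding closed half-spaces. A generic segment from the interior of $B$ to the interior of $B^*$ passes between chambers only through facets, and crosses no wall. It therefore stays in $B$. Hence $B=B^*$, which is an order cone. ∎

*Proof of Lemma 3.6.* By Lemmas 3.4 and 3.5, both cells are order cones. We may assume that $C\subseteq\{x_i\ge x_j\}$ and $C'\subseteq\{x_j\ge x_i\}$. Their projections are continuous, so (1) holds for every $y$. Let $f_C(y)$ be the maximum of $\sum_{k\in A}y_k$ over the upper sets of $C$. By Lemma 2.5,
$$f_C(y)+f_C(\sigma y)=f_{C'}(y)+f_{C'}(\sigma y).\tag{6}$$

By symmetry, it suffices to show that $\sigma$ maps each upper set of $C$ to an upper set of $C'$. Since $C\cap H_{ij}=C'\cap H_{ij}$, the two cells have the same upper sets among those containing both or neither of $i,j$.

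Any other upper set of $C$ has the form $A\cup\{i\}$ with $i,j\notin A$. It is not an upper set of $C'$. Suppose that $A\cup\{j\}$ is not one either. Define $y$ to be $3$ on $A$, $1$ at $i$, $-1$ at $j$, and $-3$ elsewhere, and put $b=3|A|$. A set that differs from $A$ outside $\{i,j\}$ has weight at most $b-2$ under both $y$ and $\sigma y$. There are two cases.

- If $A$ or $A\cup\{i,j\}$ is an upper set of the two cells, the left side of (6) is at least $(b+1)+b$ and the right side is $2b$.
- Otherwise, the left side is at least $(b+1)+(b-1)$ and the right side is at most $2b-4$.

Both cases contradict (6). ∎

## C Convexity Proofs

Proposition 4.4 shows that Lemma 3.5 needs noise that is not Gaussian. We use discrete noise and the jumps of the projection between components. Quadratic utility is continuous across these jumps, and this constrains every other utility. This appendix relies only on Lemmas 2.5, 3.3, and 3.4 and on Step 1 of Appendix A.

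**Lemma C.1.** *Let the cells $C,C'$ contain $R$, and let $R^m\to R$ and $z^m\to z$ in $\mathbb R^n$. For every continuous $V$,*
$$\sum_\pi\Big[\Phi_V\big(\Pi_C(R^m+\pi z^m)\big)-\Phi_V\big(\Pi_{C'}(R^m+\pi z^m)\big)\Big]\longrightarrow0,$$
*where the sum is over all permutations of $[n]$.*

*Proof.* There are finitely many cells. By splitting the sequence, we may assume that each $R^m$ lies in a member of $\mathcal S$ whose closure is one fixed cell $C''$. Then $R\in C''$. It suffices to compare each of $C,C'$ with $C''$, and we treat $C$.

For a probability vector $q$, take i.i.d. noise with law $\sum_kq_k\delta_{z^m_k}$. Let $\Delta_m(V,q)$ be the expected $V$-utility of $C''$ minus that of $C$, at qualities $R^m$.

By (F2), $\Delta_m(u^2,q)$ is the expectation of the continuous function $d_C^2-d_{C''}^2$. It converges to the corresponding expectation at $R$ under the limiting noise law. Under that law, the expectation is continuous in the qualities, so truthfulness makes it nonnegative on $C''$ and nonpositive on $C$. Hence $\Delta_m(u^2,q)\to0$.

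All the scores lie in a fixed compact interval. If $V$ is smooth, then $\lambda u^2+V$ and $\lambda u^2-V$ are both convex there for some $\lambda$. Truthfulness at $R^m$ gives
$$|\Delta_m(V,q)|\le\lambda\,\Delta_m(u^2,q)\longrightarrow0.$$
Uniform approximation extends the convergence to continuous $V$.

Finally, $\Delta_m(V,q)$ is a homogeneous polynomial of degree $n$ in $q$. Since it tends to zero at every point of the simplex, its coefficients tend to zero. The coefficient of $q_1\cdots q_n$ is the required sum over permutations. ∎

**Lemma C.2.** *Let $R\in\mathbb Z^n$ lie in at most one component of each cell, and let $\max_kz_k-\min_kz_k<1$. In every cell containing $R$, the component containing $R$ is strictly closer to $R+z$ than any other component.*

*Proof.* By translation along $\mathbf 1$, we may take $z\in(0,1)^n$. Call $z$ *safe* if the conclusion holds. The safe set is open and contains $\frac12\mathbf 1$.

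Let $V$ be the sum of the hinges at the distinct values $c$ taken by the coordinates of $R$. The *loss* of an adjusted vector $p$ at $y=R+z$ is $\Phi_V(y)-\Phi_V(p)$. We have $\{k:y_k>c\}=\{k:R_k\ge c\}$, and a component contains $R$ exactly when all these sets are upper sets of it. By Lemma 2.5, projection onto a component $B$ has
$$\text{loss }0\ \text{ if }R\in B,\qquad\text{loss at least }\min_k\min(z_k,1-z_k)\ \text{ if }R\notin B.\tag{7}$$

Suppose some point is unsafe. The function
$$\psi(z)=-\sum_k\log\big(z_k(1-z_k)\big)$$
tends to infinity at the boundary of the cube, so it has a minimizer $z^*$ on the unsafe set. Put $y^*=R+z^*$ and $g=\nabla\psi(z^*)$. Then $g\ne0$, and every point with $\psi<\psi(z^*)$ is safe.

Since $z^*$ is an unsafe limit of safe points, some cell $C$ has distinct components $B\ni R$ and $B'$ that are both nearest to $y^*$. Let $p,p'$ be the projections of $y^*$ onto them. By (7), $p\ne p'$.

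The components are convex, so $d_B^2-d_{B'}^2$ is differentiable at $y^*$, with gradient $2(p'-p)$. Every direction $h$ with $\langle g,h\rangle<0$ leads to safe points, and so satisfies $\langle p'-p,h\rangle\le0$. Hence $p'-p$ is a positive multiple of $g$. For small $s>0$, the point $y^*+sg$ is therefore strictly closer to $B'$ than to $B$. By (7), the loss of $\Pi_C$ at this point stays bounded away from zero as $s\downarrow0$.

On the other hand, let $C^*$ be a cell containing $y^*$. It contains $R$ by (F1), and the loss of $\Pi_{C^*}$ at $y^*+sg$ tends to zero.

We now isolate this one outcome. Choose $\eta\in(0,1)$ such that $\langle\pi g,g\rangle<(1-\eta)\|g\|^2$ whenever $\pi g\ne g$. Set
$$R^\varepsilon=R+\varepsilon g,\qquad z^\varepsilon=z^*-\varepsilon(1-\eta)g,$$
so that
$$R^\varepsilon+\pi z^\varepsilon=R+\pi z^*+\varepsilon\big(g-(1-\eta)\pi g\big).$$

- If $\pi g=g$, then $\pi z^*=z^*$, because $g_k$ is the same strictly increasing function of $z^*_k$ for every $k$. The displayed point is then $y^*+\varepsilon\eta g$.
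- If $\pi g\ne g$, the perturbation has negative inner product with $\nabla\psi(\pi z^*)=\pi g$. Since $\psi(\pi z^*)=\psi(z^*)$, the offset from $R$ is safe for small $\varepsilon>0$. Both $C$ and $C^*$ then have zero loss.

The sum in Lemma C.1 for the pair $C,C^*$ therefore stays bounded away from zero as $\varepsilon\downarrow0$, a contradiction. ∎

*Proof of Lemma 3.5.* Suppose some cell has two components. All components contain $0$. Among all points that lie in two components of one cell, choose $x$ with the most distinct coordinates. Let $C$ be such a cell, with components $B,B'\ni x$.

By (F1), we may take $x$ to be an integer vector whose distinct values differ by at least $10n$. It has at most $n-2$ distinct coordinates, since otherwise it would lie in only one chamber or in two neighboring chambers.

**Step 1: The structure of $C$ at $x$.** A *cut* is a set $A$ such that, for some value $c$ of $x$,
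$$\{k:x_k>c\}\subsetneq A\subsetneq\{k:x_k\ge c\}.$$
The point $x+\mathbf 1_A$ has more distinct coordinates than $x$, so it satisfies the hypothesis of Lemma C.2. We call $A$ a cut *of* a component if that component contains $x+\mathbf 1_A$.

Cuts $A,A'$ of two different components of $C$ are never nested. If they were, the midpoint of $x+\mathbf 1_A$ and $x+\mathbf 1_{A'}$ would differ from each endpoint by a vector of range at most $\frac12$. By Lemma C.2, it would be strictly closer to each of the two components than to the other.

A component containing $x$ contains a chamber through $x$, so it has a cut at every level set of $x$ of size at least two. Cuts at different levels are nested. Hence $x$ has exactly one such level set $L$, and $|L|\ge3$. Translate so that $x=0$ on $L$.

Call $j\in L$ a *top* of a component if the component contains $x+e_j$, and a *bottom* if it contains $x-e_j$. These correspond to the cuts $\{k:x_k>0\}\cup\{j\}$ and $\{k:x_k\ge0\}\setminus\{j\}$. Every component through $x$ has a top and a different bottom, as any of its chambers through $x$ shows.

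Since cuts of different components are not nested, every top of one component equals every bottom of another. Thus $B$ has a unique top $j$ and a unique bottom $j'\ne j$, while $B'$ has top $j'$ and bottom $j$. A top of a third component would have to equal both $j$ and $j'$, so no third component contains $x$.

For a cell $E\ni x$, write $\operatorname{Top}(E)=\{k\in L:x+e_k\in E\}$. By (F1), we have shown that
$$\operatorname{Top}(C)=\{j,j'\},\qquad x+\mathbf 1_{L\setminus\{j\}}\in C,\qquad x+\mathbf 1_{L\setminus\{j'\}}\in C.\tag{8}$$

**Step 2: Rare high scores.** Let $E,E'$ be cells containing $x$, and let $T\subseteq L$ satisfy $x+\mathbf 1_T\in E$. We claim that
$$|T\cap\operatorname{Top}(E)|\ \ge\ |T\cap\operatorname{Top}(E')|.\tag{9}$$

Put $\varepsilon=1/(10n)$ and let $\|R-x\|_\infty\le2\varepsilon$. Let each $z_k$ be $1$ with probability $\delta$ and $0$ otherwise, and take $U(u)=(u-1)_+$.

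Let $p=\Pi_F(R+z)$ for a cell $F\ni x$. Then $\|p-x\|\le4\sqrt n$, so $p$ preserves the strict inequalities of $x$. By (F2), items outside $L$ keep their raw scores, and their utility does not depend on $F$. The utility from $L$ is as follows.

- If no item of $L$ has $z_k=1$, it is $0$.
- Suppose exactly one item $k\in L$ has $z_k=1$, and $k\in\operatorname{Top}(F)$. Then $x+z\in F$, so $\|p-(R+z)\|\le2\varepsilon\sqrt n$. Hence $k$ is alone in its level set of $p$, and the utility is $(R_k)_+$.
- Suppose exactly one item $k\in L$ has $z_k=1$, and $k\notin\operatorname{Top}(F)$. Then $k$ is not alone in its level set, since otherwise (F2) and (F1) would give $x+e_k\in F$. All adjusted scores in $L$ are at most $\frac12+2\varepsilon$, and the utility is $0$.
- The remaining outcomes have probability $O(\delta^2)$ and utility between $0$ and $2n\varepsilon$.

The expected utility from $L$ is therefore
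$$\delta(1-\delta)^{|L|-1}\sum_{k\in\operatorname{Top}(F)}(R_k)_++O(\delta^2),$$
uniformly in $R$. Let $R$ tend to $x+\varepsilon\mathbf 1_T\in E$ within a member of $\mathcal S$ whose closure is $E$. Applying truthfulness, dividing by $\delta$, and letting $\delta\to0$ gives (9).

**Step 3: The contradiction.** Choose $k\in L\setminus\{j,j'\}$ and a cell $C'$ containing $x+e_k$. It contains $x$ by (F1).

Apply (9) with $E=C$ and $E'=C'$, first for $T=L\setminus\{j\}$ and then for $T=L\setminus\{j'\}$. By (8), each of these sets meets $\operatorname{Top}(C')$ in at most one item, which must be $k$. The two sets cover $L$, so $\operatorname{Top}(C')=\{k\}$.

Finally, $x+\mathbf 1_L\in C'$ by (F1). Applying (9) with $E=C'$, $E'=C$, and $T=L$ gives
$$1=|\operatorname{Top}(C')|\ \ge\ |\operatorname{Top}(C)|=2,$$
a contradiction. ∎
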